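# All-Orders Bounds on Pseudoscalar and Axial Vector Exchange in Self-Interacting Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light pseudoscalar and axial vector mediators are believed to give no Sommerfeld enhancement for weakly coupled fermionic dark matter. The evidence comes from regulated singular potentials, one-loop calculations and nonrelativistic power counting. We prove the statement for the relativistic ladder diagrams to all orders, without a cutoff or a nonrelativistic expansion. For a pseudoscalar of coupling $\alpha$, the Bethe–Salpeter kernel has norm at most $1.18\,\alpha$ for every mediator mass and every energy up to threshold. The ladder series therefore converges, and has no bound states, for $\alpha<0.84$. At threshold we also bound every crossed ladder. Only the two one-loop boxes can grow as the mediator becomes light, and they grow logarithmically. We extend the ladder bounds to kinetic energies small compared with the mediator mass, and show that the $s$-wave Sommerfeld factor for annihilation is uniformly $1+O(\alpha)$. Analogous bounds hold for an axial vector together with its Higgs boson.

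## 1 Introduction

Dark matter that scatters off itself redistributes energy inside halos, and observations may eventually measure how the scattering rate depends on velocity [1, 2]. To interpret such a measurement we must know when perturbation theory can be trusted. Consider a scalar or vector mediator of mass $\mu$, coupled with strength $\alpha$ to dark matter of mass $m$. At low velocity each extra exchange costs a factor $\alpha m/\mu$, so ladder diagrams may need resummation even at weak coupling [3]. This is the Sommerfeld effect.

The pseudoscalar and axial vector cases have been disputed. Their potentials contain a $1/r^3$ tensor term, so the Schrödinger equation needs extra input at short distance. With that input left free, large enhancements were found [4–6]. Kahlhoefer, Schmidt-Hoberg and Wild argued against an enhancement [7]. Agrawal, Parikh and Reece [8] fixed the input by matching to tree level at $r\simeq1/m$, and found none (see also [9]). They supported their numerical solutions with a calculation of the one-loop box.

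### 1.1 Goals of this work and relation to earlier results

The most complete treatment we know is by Bhattacharya, Mishra and Slatyer [10]. Using velocity power counting with the mediator mass neglected, they show that pseudoscalar exchange has no enhanced class of diagrams. With regulated potentials they find no bound states or enhanced annihilation at weak coupling. They also show that tree-level matching does not remove the regulator dependence. Separately, the relativistic ladder equation has been solved numerically in particular channels [11, 12], and [11] found no stable deuteron-like state for pseudoscalar exchange without a form factor.

Power counting fixes how each order scales, but it does not bound the coefficients or give a radius of convergence. Our goal is to supply such bounds, for all spins and partial waves at once. Define

$$
\xi=\frac{m^2}{\mu^2},\qquad L=\frac{\xi\ln\xi}{\xi-1},\qquad \kappa=1.18\,\alpha . \tag{1.1}
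$$

For a light mediator $L\simeq\ln\xi$. The total energy is $2E$. Throughout, $C$ denotes a numerical constant, possibly different at each occurrence. It is independent of masses, couplings, velocities, angles, spins and the loop order. For pseudoscalar exchange we prove the following.

**Result 1 (bound states).** For all $\mu\ge0$ and $0\le E\le m$, the symmetrized Bethe–Salpeter kernel obeys $\|K\|\le\kappa$. If $\kappa<1$, the ladder has no bound state in any channel.

**Result 2 (threshold).** Let $\mathcal M_{n,\tau}$ be any of the $n!$ crossed or uncrossed diagrams in which two fermions at rest exchange $n\ge2$ mediators. For all $\mu>0$,

$$
|\mathcal M_{n,\tau}|\le4\alpha^2L\,\kappa^{n-2}. \tag{1.2}
$$

If $n\ge3$ and $\mu\le m$, then also $|\mathcal M_{n,\tau}|\le C\kappa^n$, with no logarithm.

**Result 3 (nonzero velocity).** Let $\mu\le m$ and $0\le\eta\equiv(E-m)/\mu\le1/32$, and put $\kappa_\eta=(1+C\eta^{1/4})\kappa$. The uncrossed ladders obey

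$$
|\mathcal M_2|\le C\alpha^2L,\qquad |\mathcal M_n|\le C\kappa_\eta^{\,n}\quad(n\ge3). \tag{1.3}
$$

For an annihilation vertex of size $Y_0$, in the sense of (3.5), the $n$-rung correction obeys $|\mathcal A_n|\le CY_0\kappa_\eta^{\,n}$.

**Result 4 (axial vector).** Results 1–3 extend to the axial vector model of [8], with the constants and mass ranges given in §4.3.

These statements concern exchange diagrams with free propagators, whose uncrossed subset is what the Schrödinger equation resums. We do not include self-energies, vertex corrections or boson self-interactions.

Several of our tools are classical. We use the Wick-rotated Bethe–Salpeter equation [13] in the symmetrized form of Birman and Schwinger [14], applied to scalar constituents in, for example, [15]. Above threshold we deform contours in the spirit of [16] and extract a spectator pole as in [17]. Our Cauchy–Schwarz step resembles Weingarten's mass inequalities [18]. The new content is the uniform bound on the spinor kernel and Results 2–4.

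Section 2 defines the models, §3 sets up the method, and §4 proves the results. Auxiliary estimates are in the appendices.

## 2 SIDM Models

The dark matter is a Dirac fermion $\chi$. The pseudoscalar model has

$$
\mathcal L\supset-ig\,\phi\,\bar\chi\gamma^5\chi,\qquad \alpha=\frac{g^2}{4\pi}. \tag{2.1}
$$

For the axial vector we use the abelian Higgs model of [8], in 't Hooft–Feynman gauge. Three bosons are exchanged:

- A Goldstone boson of mass $\mu$, with the coupling (2.1).
- An axial vector of mass $\mu$, with coupling $\lambda=g\mu/2m$.
- A Higgs scalar of mass $m_h$, with coupling $g$.

Here $g=y/\sqrt2$, where $y$ is the Yukawa coupling of [8].

All these vertices are even under charge conjugation, so $\chi\chi$ and $\chi\bar\chi$ have the same $t$-channel diagrams. For identical particles one antisymmetrizes at the end. We return to the $s$-channel in §4.4.

## 3 General Procedure

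We write the ladder as a power of one operator and bound its norm. Above threshold, we first separate the part of the propagator that can go on shell.

### 3.1 The Relativistic Ladder

Work in the center-of-mass frame with Euclidean relative momentum $p=(p_4,\mathbf p)$. Put $z=ip_4$ and $\langle p\rangle=(p^2+m^2)^{1/2}$. The Dirac Hamiltonian $H(\mathbf p)=\gamma^0(\boldsymbol\gamma\cdot\mathbf p+m)$ has eigenvalues $\pm\omega=\pm(\mathbf p^2+m^2)^{1/2}$ and projectors $\Lambda_\pm=\tfrac12(1\pm H/\omega)$.

After moving a $\gamma^0$ from each propagator into a vertex, the Feynman rules are

$$
G_1(p)=\frac1{H(\mathbf p)-E+z},\qquad G(p)=G_1(p)\otimes G_1(-p),\qquad V(q)=\frac{g^2\,\Gamma\otimes\Gamma}{q^2+\mu^2}. \tag{3.1}
$$

The vertex is $\Gamma=\gamma^0$ for a scalar and $\Gamma=i\gamma^0\gamma^5$ for a pseudoscalar. The ladder with $n$ rungs is

$$
\mathcal M_n=4E^2\,\psi'^\dagger V(GV)^{n-1}\psi .
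$$

Each loop carries $\int d^4p/(2\pi)^4$. The external states $\psi,\psi'$ are products of unit-normalized positive-energy spinors, with $p_4=0$.

With $\Lambda_{ab}=\Lambda_a(\mathbf p)\otimes\Lambda_b(-\mathbf p)$, the two-particle propagator is

$$
G=\sum_{a,b=\pm}\frac{\Lambda_{ab}}{(a\omega-E+z)(b\omega-E-z)} . \tag{3.2}
$$

For $E\le m$ we can write $G=RJR$, where $J$ is block diagonal and unitary, and

$$
R=\sum_{a,b}\frac{\Lambda_{ab}}{\sqrt{d_ad_b}},\qquad d_\pm=\sqrt{p_4^2+(\omega\mp E)^2}. \tag{3.3}
$$

Define the kernel $K=RVR$, acting on square-integrable 16-component functions of $p$. Define also the end vectors $f=RV\psi$ and $f'=RV\psi'$. Then for $n\ge2$,

$$
\mathcal M_n=4E^2\,\langle f',J(KJ)^{n-2}f\rangle . \tag{3.4}
$$

A bound state is a solution of $\Psi=GV\Psi$ with $R^{-1}\Psi$ square integrable. It gives an eigenvector of $JK$ with eigenvalue one, which is impossible if $\|K\|<1$.

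Annihilation is described by a vertex $Y(p)$ and amplitudes $\mathcal A_n=Y(GV)^n\psi$. We assume that $Y$ is analytic for $|\mathrm{Im}\,p|\le\mu/4$, and that there

$$
\|Y(p)\|\le Y_0\,\frac{m}{\langle\mathrm{Re}\,p\rangle}. \tag{3.5}
$$

Annihilation into two light bosons through $\chi$ exchange has this form, with no regulator.

### 3.2 Operator Inequalities

Let $x$ be conjugate to $p$, and $r=|\mathbf x|$. We use two sharp inequalities [19]. Hardy's inequality in four dimensions is $x^{-2}\le p^2$. Kato's inequality in three dimensions is $r^{-1}\le\frac\pi2|\mathbf p|$.

We also need a reduction from four dimensions to three. Let $w(x)\ge0$ have a Fourier transform obeying $0\le\hat w(q_4,\mathbf q)\le\hat w(0,\mathbf q)$, and suppose $\bar w(r)=\int dx_4\,w$ is radial. Let $b(p)\ge0$ obey

$$
\int\frac{dp_4}{2\pi}\,b^2\le\bar b^{\,2}\equiv\frac{c_1}{\mathbf p^2}+\frac{c_2}{|\mathbf p|}.
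$$

Then

$$
\|b\,w\,b\|\le c_1\int_0^\infty r\,\bar w\,dr+\frac\pi2\,c_2\sup_r\,(r\bar w). \tag{3.6}
$$

To prove this, replace $\hat w$ by its value at $q_4=0$ and apply Cauchy–Schwarz to both $p_4$ integrals. The norm is then at most the three-dimensional norm $\|\bar b\bar w\bar b\|=\|\bar w^{1/2}\bar b^2\bar w^{1/2}\|$. Kato's inequality bounds the $c_2$ term. The Schur test with weight $\bar w^{1/2}$ bounds the $c_1$ term by

$$
c_1\sup_{\mathbf x}\int\frac{d^3y\;\bar w(y)}{4\pi|\mathbf x-\mathbf y|}.
$$

By Newton's shell theorem this equals $c_1\int r\bar w\,dr$.

Finally, for $0\le E\le m$ we have $\omega\le|\mathbf p|+m$ and $\omega^2-E^2\ge\mathbf p^2$. Hence

$$
\int\frac{dp_4}{2\pi\,d_+^2}=\frac{\omega+E}{2(\omega^2-E^2)}\le\frac{m+E}{2\mathbf p^2}+\frac1{2|\mathbf p|}. \tag{3.7}
$$

### 3.3 Continuing Above Threshold

Let $E=m+\epsilon$ and $k^2=E^2-m^2$, with $\mu\le m$ and $0<\eta=\epsilon/\mu\le1/32$. The Feynman amplitude is the continuation of the Euclidean one from $m-\epsilon$ through the upper half $E$-plane, at fixed external three-momenta.

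Choose $\nu=\mu\sqrt{\eta/2}$, so that $4\epsilon\le\nu\le\mu/8$. Define $p_*$ by $\omega(p_*)=m+\nu/2$. Then $\sqrt2\,k\le p_*\le m/2$.

While $E$ is still below threshold, we move the $z$ contour of each loop in the region $|\mathbf p|<p_*$. In the $++$ and $+-$ blocks we move it to $\mathrm{Re}\,z=\nu$. In the $-+$ block we move it to $\mathrm{Re}\,z=-\nu$. The rungs remain analytic, because $2\nu<\mu$. By (3.2), the only pole crossed is $z=\omega-E$ in the $++$ block.

Thus $G=G_{\rm reg}+G_{\rm pole}$. The first term lives on the shifted contours. The second stands for

$$
\int_{|\mathbf P|<p_*}\frac{d^3P}{(2\pi)^3}\,\frac{\Lambda_{++}(\mathbf P)}{2(\omega-E)},\qquad iP_4=\omega-E. \tag{3.8}
$$

Write $\mathbf P=t\,\hat{\mathbf n}$, and let the $t$ contour pass below $t=k$ on a semicircle of radius $r_0=\min(k,\mu)/8$. No denominator now vanishes as $E$ travels along the half circle $|E-m|=\epsilon$. This gives a representation of the physical amplitude with three properties.

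**(i) The regular propagator is controlled by its threshold value.** For $|\mathbf p|>p_*$ we have $\omega-E\ge(1-2\epsilon/\nu)(\omega-m)$. For $|\mathbf p|<p_*$ the shifted denominators obey $|\omega-E\pm\nu|\ge\omega-m$. The negative-energy denominators only increase. Hence $G_{\rm reg}=RJR$, with $R$ evaluated at $E=m$ and $J$ block diagonal, where

$$
\|J\|\le(1-2\epsilon/\nu)^{-2}\le1+C\sqrt\eta. \tag{3.9}
$$

**(ii) The rungs change little.** Call $P$ a *soft point* if it is an external momentum or lies on the contour in (3.8). On the semicircle $|\omega-E|\le r_0(2k+r_0)/E\le\epsilon$, so every soft point has $|P_4|\le\nu$ and $|\mathrm{Im}\,\mathbf P|\le\mu/8$. Every rung momentum is therefore $q+\delta$, with $q$ real and $|\delta|\le\mu/2$. Since $q^2-\mu|q|+\frac34\mu^2\ge\frac14(q^2+\mu^2)$,

$$
\frac1{|(q+\delta)^2+\mu^2|}\le\frac4{q^2+\mu^2},\qquad
\left|\frac1{(q+\delta)^2+\mu^2}-\frac1{q^2+\mu^2}\right|\le\frac{C|\delta|/\mu}{q^2+\mu^2}. \tag{3.10}
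$$

Between two regular propagators $|\delta|\le2\nu$. Summing over the 16 blocks, the shifts increase our pointwise bounds on $K$ by a factor of at most $1+C\sqrt\eta$.

**(iii) The pole term has small total weight.** On the contour, $|t^2/(t^2-k^2)|\le1+k/|t-k|$. The integral of the norm of the integrand in (3.8) is therefore at most

$$
Cm\left[p_*+k\ln(p_*/r_0)\right]\le Cm\,p_*L. \tag{3.11}
$$

## 4 Sommerfeld Enhancement

### 4.1 Yukawa Mediators

We begin with a bound that holds for any vertex with $\|\Gamma\|\le1$. Since $\|R(p)\|=1/d_+$,

$$
\|K(p,p')\|\le\frac{g^2}{d_+\,[(p-p')^2+\mu^2]\,d_+'} .
$$

Apply (3.6) and (3.7) with $\bar w=\alpha e^{-\mu r}/r$. For $0\le E\le m$ this gives

$$
\|K\|\le\alpha\left(\frac m\mu+\frac\pi4\right). \tag{4.1}
$$

At threshold, (3.7) also gives

$$
4m^2\|f\|^2\le4m^2g^4\int\frac{d^3p}{(2\pi)^3}\frac{m/\mathbf p^2+1/(2|\mathbf p|)}{(\mathbf p^2+\mu^2)^2}
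=8\alpha^2\,\frac{m^2}{\mu^2}\left(1+\frac{\pi m}\mu\right). \tag{4.2}
$$

Equation (4.1) recovers the familiar expansion parameter $\alpha m/\mu$. These estimates, with Cauchy–Schwarz for crossed diagrams, also show that the threshold integrals below converge absolutely for $\mu>0$. By dominated convergence they are the limits of the Euclidean integrals as $E\to m^-$.

### 4.2 Pseudoscalar Mediator

The matrix $\Gamma=i\gamma^0\gamma^5$ is Hermitian and unitary, and it anticommutes with $H(\mathbf p)$ for every $\mathbf p$. It therefore exchanges positive and negative energies exactly: $\Gamma\Lambda_\pm=\Lambda_\mp\Gamma$. Using $\{H(\mathbf p),H(\mathbf p')\}=2(m^2+\mathbf p\cdot\mathbf p')$, we find

$$
\|\Lambda_a\Gamma\Lambda'_a\|^2=\rho,\qquad\|\Lambda_a\Gamma\Lambda'_{-a}\|^2=1-\rho,\qquad
\rho=\frac{|\mathbf p-\mathbf p'|^2-(\omega-\omega')^2}{4\omega\omega'}. \tag{4.3}
$$

Two small denominators $d_+$ and $d_+'$ can thus meet only through a factor that cancels the mediator pole.

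The matrix $R\,(\Gamma\otimes\Gamma)\,R'$ is a tensor product of two one-particle matrices. The squared norm of each is at most the sum of the squared norms of its four blocks. With $D=1/d_+-1/d_-\ge0$, this gives

$$
\|K(p,p')\|\le\mathcal K(p,p')\equiv\frac{g^2}{(p-p')^2}\left[\frac1{d_+d_-'}+\frac1{d_-d_+'}+\rho\,DD'\right]. \tag{4.4}
$$

The mediator mass has dropped out. It remains to bound the scalar operator $\mathcal K$.

**The last term.** By (4.3), it is dominated by the rank-one kernel $g^2DD'/(4\omega\omega')$. Gauss's formula gives $\int dp_4/(d_+d_-)=\pi/\mathrm{AGM}(\omega-E,\omega+E)$. The arithmetic–geometric mean is at most $\omega$, so

$$
\int\frac{dp_4}{2\pi}D^2\le\frac{\omega}{\omega^2-E^2}-\frac1\omega\le\frac{m^2}{\omega\,\mathbf p^2}.
$$

The norm of this term is therefore at most

$$
\frac{g^2}4\int\frac{d^3p}{(2\pi)^3}\frac{m^2}{\omega^3\mathbf p^2}=\frac{\alpha}{2\pi}. \tag{4.5}
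$$

**The first two terms.** The Fourier transform of $g^2/q^2$ is $\alpha/(\pi x^2)$. Each term thus has norm $(\alpha/\pi)\|d_+^{-1}x^{-2}d_-^{-1}\|$. Put $m_*=m+E$ and factor

$$
\frac1{x^2}=w^{1/2}\left(\frac1{x^2}+m_*^2\right)^{1/2},\qquad
w=\frac1{x^2(1+m_*^2x^2)}=\int_0^\infty du\,\big(1-e^{-u/m_*^2}\big)e^{-ux^2}.
$$

Hardy's inequality gives $x^{-2}+m_*^2\le p^2+m_*^2\le d_-^2$. Hence $\|(x^{-2}+m_*^2)^{1/2}d_-^{-1}\|\le1$.

For the other factor, write $d_+^{-2}\le p^{-2}+b^2$, where $b^2$ is the positive part of $d_+^{-2}-p^{-2}$. The sign of this difference does not depend on $p_4$. So (3.7) gives $\int b^2\,dp_4/2\pi\le m_*/(2\mathbf p^2)$.

The function $w$ is a positive mixture of Gaussians, so (3.6) applies, with

$$
\bar w=\pi\left[\frac1r-\frac1{\sqrt{r^2+m_*^{-2}}}\right],\qquad\int_0^\infty r\bar w\,dr=\frac\pi{m_*}.
$$

Using also $w\le x^{-2}\le p^2$, we obtain

$$
\|d_+^{-1}w^{1/2}\|^2\le\|w^{1/2}p^{-2}w^{1/2}\|+\|bwb\|\le1+\frac\pi2 .
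$$

Adding the three terms gives

$$
\|K\|\le\|\mathcal K\|\le\frac\alpha\pi\left(\frac12+2\sqrt{1+\frac\pi2}\right)<1.18\,\alpha . \tag{4.6}
$$

This proves Result 1.

The constant cannot be lowered by more than a factor of $3.71$. When momenta are scaled to infinity, $K$ tends weakly to $(\alpha/\pi)\,\Gamma\otimes\Gamma\,|p|^{-1}x^{-2}|p|^{-1}$. Since Hardy's inequality is sharp, $\|K\|\ge\alpha/\pi$. The corresponding value $g=2\pi$ is the critical coupling known from scalar exchange [11, 12].

#### 4.2.1 Ladders and Crossed Ladders at Threshold

For a unit spinor $u$ at rest, $u^\dagger\Lambda_\pm(\mathbf p)u=(\omega\pm m)/2\omega$. Each fermion line therefore contributes to $\|f\|^2$ the factor

$$
\frac1{2\omega}\left[\frac{\omega-m}{d_+}+\frac{\omega+m}{d_-}\right]\le\frac1{\sqrt{\omega^2+p_4^2}}=\frac1{\langle p\rangle}.
$$

The inequality holds because $y/\sqrt{y^2+p_4^2}$ is concave for $y\ge0$. It follows that

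$$
4m^2\|f\|^2\le4m^2\alpha^2\int_0^\infty\frac{y\,dy}{(y+\mu^2)^2(y+m^2)}
\le4m^2\alpha^2\int_0^\infty\frac{dy}{(y+\mu^2)(y+m^2)}=4\alpha^2L. \tag{4.7}
$$

With (3.4) and (4.6), this proves (1.2) for uncrossed ladders. Appendix A removes the logarithm for $n\ge3$.

For crossed diagrams, label the rung momenta $q_1,\dots,q_n$ in the order in which they meet the first line. Define

$$
F_{u'u}(q_1,\dots,q_n)=u'^\dagger\,\Gamma\,G_1(q_1+\dots+q_{n-1})\,\Gamma\cdots\Gamma\,G_1(q_1)\,\Gamma\,u .
$$

A diagram is specified by the order $\tau$ in which the rungs meet the second line:

$$
\mathcal M_{n,\tau}=4m^2\int d\Phi\;F_{u_1'u_1}(q_1,\dots,q_n)\,F_{u_2'u_2}(-q_{\tau(1)},\dots,-q_{\tau(n)}),
$$

$$
d\Phi=(2\pi)^4\delta^4\Big(\sum_iq_i\Big)\prod_i\frac{g^2\,d^4q_i}{(2\pi)^4(q_i^2+\mu^2)} .
$$

The measure is positive, and invariant under permutations and under $q_i\to-q_i$. Cauchy–Schwarz gives

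$$
|\mathcal M_{n,\tau}|^2\le\Big(4m^2\!\int d\Phi\,|F_{u_1'u_1}|^2\Big)\Big(4m^2\!\int d\Phi\,|F_{u_2'u_2}|^2\Big). \tag{4.8}
$$

Each factor on the right is an uncrossed ladder whose second line is the complex conjugate of the first. Conjugation changes neither $d_\pm$ nor the norms in (4.3), so our bounds for uncrossed ladders apply to both factors. This completes Result 2.

#### 4.2.2 Nonzero Velocity

Let $W_n(P',P)$ be the $n$-rung ladder between two soft points. It contains only $G_{\rm reg}$, and has $\Lambda_{++}$ at both ends. By properties (i) and (ii),

$$
\|J\|\,\|K\|\le\kappa_1\equiv(1+C\sqrt\eta)\,\kappa .
$$

Appendix A shows that

$$
m^2\|W_1\|\le C\alpha,\qquad m^2\|W_2\|\le C\alpha^2L,\qquad m^2\|W_n\|\le C\kappa_1^n\quad(n\ge3). \tag{4.9}
$$

In particular, $m^2\|W_n\|\le CL\kappa_1^n$ for every $n$.

There are $\binom{n-1}j$ ways to replace $j$ propagators by $G_{\rm pole}$. By (3.11), each contributes to $\mathcal M_n$ at most

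$$
CL\,\kappa_1^n\,\zeta^j,\qquad\zeta=CL^2p_*/m .
$$

Now $p_*/m\le C\eta^{1/4}(\mu/m)^{1/2}$, and $(\mu/m)^{1/2}L^3$ is bounded for $\mu\le m$. Hence $L\zeta\le C\eta^{1/4}$. Since $L\ge1$, all terms with $j\ge1$ together contribute at most

$$
C\kappa_1^n(1+L\zeta)^n\le C\kappa_\eta^{\,n}.
$$

Adding the $j=0$ term proves (1.3).

For annihilation, Appendix B bounds the regular ladder with $n\ge0$ rungs between $Y$ and a soft point by $CY_0\kappa_1^n$. The pole insertions multiply this by at most $(1+\zeta)^n$. This completes Result 3.

### 4.3 Axial Vector Mediator

The rung is now a sum of six terms: the Goldstone boson, four vector components and the Higgs boson. Up to a sign, each has the form (3.1) with a unitary vertex. The four vector components have total strength $4\lambda^2/4\pi=\alpha\mu^2/m^2$.

We use (4.6) and (4.7) for the Goldstone boson, and (4.1) and (4.2) for the other terms. The triangle inequality gives $\|K\|\le\kappa_A$ and $2m\|f\|\le\alpha B$, where

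$$
\kappa_A=\alpha\left[1.18+\frac\mu m+\frac{\pi\mu^2}{4m^2}+\frac m{m_h}+\frac\pi4\right], \tag{4.10}
$$

$$
B=2\sqrt L+\sqrt{\frac{8\mu}m\Big(\frac\mu m+\pi\Big)}+\frac m{m_h}\sqrt{8\Big(1+\frac{\pi m}{m_h}\Big)} .
$$

In (4.8), the measure now includes a sum over the type of each rung, and the signs drop out. Thus Result 1 and (1.2) hold for all positive masses, with $\kappa\to\kappa_A$ and $4L\to B^2$.

The only term of (4.10) that can be enhanced by a light boson is $\alpha m/m_h$. The Higgs boson therefore need not be heavier than the dark matter, as was assumed in [8]. At weak coupling the ladder converges as long as $m_h\gg\alpha m$.

For $\mu\le m\le m_h$ we have $\kappa_A<4.8\,\alpha$. In this range

$$
\frac{4\lambda^2}{q^2+\mu^2}\le\frac{g^2}{q^2+m^2},\qquad\frac{g^2}{q^2+m_h^2}\le\frac{g^2}{q^2+m^2}.
$$

The extra rungs add at most $C\alpha/m^2$ to $W_1$, and at most $C\alpha/(\langle p\rangle^2d_+)$ to $f(p)$. The latter is the bound already obeyed by $f_{++}$ in (A.1). Beyond this, Appendices A and B use only the kernel norm and $\|V(q)\|\le C\alpha/q^2$. The remaining parts of Results 2 and 3 therefore hold with $\kappa\to\kappa_A$. This proves Result 4.

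### 4.4 Results

We quote the consequences for the pseudoscalar. At threshold and for $\alpha<0.84$,

$$
\sum_{n\ge2}|\mathcal M_n|\le\frac{4\alpha^2L}{1-1.18\,\alpha}. \tag{4.11}
$$

For a light mediator, the tree-level spin-singlet $\chi\bar\chi$ amplitude has magnitude $8\pi\alpha$. At the benchmark $g=0.1$, $\mu/m=10^{-3}$ of [8], the bound (4.11) is below $0.2\%$ of this value.

The condition $\eta\le1/32$ corresponds to relative velocities $v\lesssim\frac12\sqrt{\mu/m}$. At the same benchmark this is $v\lesssim0.016$, which includes galaxy clusters. The window covers both $k\ll\mu$ and $k\gg\mu$.

The square root of the viscosity cross section is a weighted $L^2$ norm of the amplitude. For $\kappa_\eta<1$, Result 3 and the triangle inequality give

$$
\left|\sqrt{\sigma_V^{\rm ladder}}-\sqrt{\sigma_V^{\rm tree}}\right|\le\frac{C\alpha^2L}{m(1-\kappa_\eta)}. \tag{4.12}
$$

For annihilation, let $\mathcal A=\sum_n\mathcal A_n$ and $S=|\mathcal A/\mathcal A_0|^2$. Then

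$$
\big|\sqrt S-1\big|\le C\,\frac{Y_0}{|\mathcal A_0|}\,\frac{\kappa_\eta}{1-\kappa_\eta}. \tag{4.13}
$$

An unsuppressed $s$-wave has $|\mathcal A_0|$ of order $Y_0$. In that case $S=1+O(\alpha)$, uniformly in $\mu$ and $v$ throughout the window.

The error in (4.12) is additive, and it cannot be made relative. For $\chi\chi$ scattering the tree amplitude vanishes at threshold, by (4.3). The two boxes instead sum to $2\alpha^2(\ln\xi-3)$ at large $\xi$ (Appendix C). Tree level is then not the leading term, although there is no Sommerfeld enhancement.

For $\chi\bar\chi$ scattering there is also $s$-channel exchange. Its pointlike vertex needs ultraviolet renormalization once rungs are attached, which we have not carried out. We can treat it with a form factor $m^2/\langle p\rangle^2$, which plays the role of the matching radius in [8]. It then obeys (3.5) with $Y_0=O(g)$, and $\|RY^\dagger\|\le Cgm$.

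The $s$-channel kernel has rank one, so its iteration sums to

$$
\frac{4E^2\,\mathcal A'\mathcal A}{\mu^2-4E^2-\Pi}.
$$

Here $\mathcal A'$ is the dressed vertex for the outgoing pair, and $\Pi$ is the ladder closed by two vertices. The summation of §4.2.2 gives $|\Pi|\le C\alpha m^2/(1-\kappa_\eta)$. At small $\alpha$, this contribution equals its tree value up to $O(\alpha^2)$. It is the only place where we use a regulator.

## 5 Conclusions

We have proved that pseudoscalar and axial vector ladders give no Sommerfeld enhancement at weak coupling. The pseudoscalar vertex anticommutes with the free Dirac Hamiltonian, and this yields a kernel bound independent of the mediator mass. The singular tensor potential never has to be introduced. For the pseudoscalar, the proof gives the explicit range $\alpha<0.84$ and the threshold error bound (4.11). This range is within a factor of two in $g$ of the best that the kernel norm could give.

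Some questions remain open. We bound crossed ladders only at threshold and one at a time, which does not show that their sum over all orders converges. At nonzero velocity we have not evaluated the constants $C$. Our window also excludes kinetic energies comparable to or above $\mu$, where the power counting of [10] remains the available argument. Finally, a nonrenormalizable derivative coupling with a low cutoff lies outside our models, and can give an enhancement [10].

## A The End Rungs

Set $m=1$ and take $\mu\le1$. At threshold there are no shifts, and the only soft point is $P=0$. For a general soft point, define

$$
\ell=(0,\mathrm{Re}\,\mathbf P),\qquad Q^2=(p-\ell)^2+\mu^2,\qquad f=R\,V(p-P)\,\Lambda_{++}(\mathbf P).
$$

The projector $\Lambda_+$ is analytic, with bounded derivative, for complex $|\mathbf P|\le1/2$. Equation (4.3) then gives

$$
\|\Lambda_+(\mathbf p)\Gamma\Lambda_+(\mathbf P)\|\le C\min(1,Q)\le CQ/\langle p\rangle .
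$$

Between two soft points the same bound cancels the rung denominator, so $\|W_1\|\le C\alpha$.

Using (3.10) and $d_-\ge\langle p\rangle$, the blocks of $f$ obey the pointwise bounds

$$
|f_{++}|\le\frac{C\alpha}{\langle p\rangle^2d_+},\qquad
|f_{+-}|,\ |f_{-+}|\le\frac{C\alpha}{Q\,\langle p\rangle^{3/2}d_+^{1/2}},\qquad
|f_{--}|\le\frac{C\alpha}{Q^2\langle p\rangle}. \tag{A.1}
$$

For $|p|\ge1$, all of these fall as $|p|^{-3}$. For $|p|\le1$, we use $Q\ge|\mathbf p-\boldsymbol\ell|$ together with

$$
\int\frac{dp_4}{d_+^2}\le\frac C{\mathbf p^2},\qquad\int_{-1}^1\frac{dp_4}{d_+}\le C\Big(1+\ln\frac1{|\mathbf p|}\Big).
$$

The remaining three-dimensional integrals for $f_\circ\equiv f-f_{--}$ converge uniformly in $\ell$. The $--$ block gives $\int d^4p/(Q^4\langle p\rangle^2)\le CL$. Therefore

$$
\|\langle p\rangle^{1/4}f_\circ\|\le C\alpha,\qquad\|f_{--}\|^2\le C\alpha^2L. \tag{A.2}
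$$

The vector at the other end obeys the same bounds, so $\|W_2\|\le C\alpha^2L$.

One more rung removes the logarithm. We have $|(KJf_{--})(p)|\le C\alpha^2I(p)/d_+$, where

$$
I(p)=\int\frac{d^4p'}{(p-p')^2(p'-\ell)^2\langle p'\rangle^2}\le\frac{C_u}{|p-\ell|^u},\qquad0<u<2.
$$

The last bound follows from $|p'-\ell|^u\le C\langle p'\rangle^2$ and scaling. Take $u=1/4$ for $|p|\le1$ and $u=3/2$ for $|p|\ge1$. This gives

$$
\|\langle p\rangle^{1/4}KJf_{--}\|\le C\alpha^2. \tag{A.3}
$$

Taking $u=1$ instead gives

$$
|\langle f'_{--},JKJf_{--}\rangle|\le C\alpha^3\int\frac{d^4p}{(p-\ell')^2\langle p\rangle^2|p-\ell|}\le C\alpha^3. \tag{A.4}
$$

Now split both ends of $W_n=\langle f',J(KJ)^{n-2}f\rangle$. For $n\ge3$, each $f_{--}$ can absorb one factor of $K$ through (A.3). The only exception is $n=3$ with $f_{--}$ at both ends, which is (A.4). Every remaining factor $KJ$ costs $\kappa_1$. This proves (4.9).

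## B The Annihilation Vertex

Again set $m=1$. Under (3.5), $RY^\dagger$ can just fail to be square integrable at large momentum. We therefore use the weighted kernel $\mathcal K_s=(\langle p\rangle/\langle p'\rangle)^s\mathcal K$.

We first show that $\|\mathcal K_{1/2}\|\le C\alpha$. Where $\langle p\rangle\le4\langle p'\rangle$, we have $\mathcal K_{1/2}\le2\mathcal K$. Elsewhere, both $d_+$ and $|p-p'|$ are at least $\frac34\langle p\rangle$, so $\mathcal K\le C\alpha/(\langle p\rangle^3d_+')$. In this second region, the Hilbert–Schmidt norm of $\mathcal K_{1/2}$ between the shells $\langle p\rangle\sim2^i$ and $\langle p'\rangle\sim2^j$ is at most $C\alpha\,2^{-(i-j)/2}$. This is summable over $i-j\ge0$, which proves the claim.

Hölder's inequality gives $\|\mathcal K_s\|\le\|\mathcal K\|^{1-2s}\|\mathcal K_{1/2}\|^{2s}$. The last inequality in (4.6) is strict. Hence there is a fixed number $s\in(0,1/4]$ for which $\|\mathcal K_s\|\le\kappa$.

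For this $s$, we have $\|\langle p\rangle^{-s}RY^\dagger\|\le CY_0$. Combine this with the weighted bounds (A.2) and (A.3). For $n\ge1$ we obtain

$$
|\langle RY^\dagger,J(KJ)^{n-1}f\rangle|\le CY_0\kappa_1^n,
$$

apart from the $f_{--}$ term at $n=1$. That term is at most

$$
CY_0\,\alpha\int\frac{d^4p}{\langle p\rangle^3Q^2}\le CY_0\,\alpha .
$$

The case $n=0$ is (3.5) itself.

## C The One-Loop Logarithm

This appendix checks our normalization and shows that the logarithm in (1.2) is present. At threshold, $\Gamma H\Gamma=-H$ gives

$$
F_{u'u}(q,-q)=-\frac{iq_4}{q^2+2imq_4}\,\delta_{u'u}\equiv F\,\delta_{u'u}.
$$

The box integrand is $|F|^2$. Adding the crossed box and symmetrizing in $q$ gives $2(\mathrm{Re}\,F)^2$.

Put $y=q^2$. The four-dimensional angular averages of $4m^2|F|^2$ and $4m^2(\mathrm{Re}\,F)^2$ are $h(y)$ and $(yh)'$ respectively, where

$$
h(y)=\frac{\sqrt{y+4m^2}-\sqrt y}{\sqrt{y+4m^2}+\sqrt y}.
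$$

With the substitution $y=m^2(1-h)^2/h$, the limit $\xi\to\infty$ gives

$$
\mathcal M_{\rm box}=\alpha^2\int_0^\infty\frac{y\,h\,dy}{(y+\mu^2)^2}=\alpha^2\,[\ln\xi-2+o(1)],
$$

$$
\mathcal M_{\rm box}+\mathcal M_{\rm crossed}=2\alpha^2\int_0^\infty\frac{y\,(yh)'\,dy}{(y+\mu^2)^2}=2\alpha^2\,[\ln\xi-3+o(1)].
$$

The first line agrees with the large-$\xi$ expansion in Appendix C of [8]. The logarithm in the second line corresponds to the known $1/r^3$ potential from two-pseudoscalar exchange [20].
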